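\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title[Log K-stability of GIT-stable divisors]{A direct proof of the log K-stability of GIT-stable divisors}
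\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem: on a K-polystable Fano variety $X$, the GIT-(semi/poly)stability of $D\in|-lK_X|$ agrees with the K-(semi/poly)stability of $(X,\frac{\epsilon}{l}D)$ for small $\epsilon$, and the two moduli stacks coincide. The comparison of stability conditions uses no moduli space. Instead, an integrality argument shows that the optimal destabilization of an unstable pair is induced by a one parameter subgroup of $\Aut(X)$. The resulting range of $\epsilon$ depends only on the dimension and the volume of $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Most explicit descriptions of K-moduli spaces identify them with GIT quotients. In such an identification, it is usually easy to see that K-stability implies GIT-stability, because a Hilbert--Mumford weight is the Futaki invariant of a particular test configuration. For the converse one has to control all test configurations. The customary way around this is the moduli continuity method: find one K-semistable object, and spread its stability using the openness of K-semistability and the properness of the K-moduli space. For hypersurfaces in $\bP^n$ with a small coefficient, the identification was obtained in low dimensions by Gallardo, Martinez-Garcia and Spotti \cite{GMGS21}, and in general by Ascher, DeVleming and Liu \cite[Theorem 1.4]{ADL19}. Zhou \cite[Theorem 1.1]{Zho21} replaced $\bP^n$ by an arbitrary K-polystable Fano variety, as predicted in \cite[Conjecture 1.3]{GMGS21}. Here we prove Zhou's theorem by looking at the destabilizing test configuration itself.

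We use the following notation. Let $X$ be a K-polystable Fano variety. The group $\Aut(X)$ is reductive \cite{ABHLX20}, and its natural action on $H^0(X,-lK_X)$ defines GIT-stability on $|-lK_X|$. Put $\mM^{GIT}_{X,l}:=[|-lK_X|^{ss}/\Aut(X)]$. Let $\mM^K_{X,l,\epsilon}$ be the stack of K-semistable degenerations of the pairs $(X,\frac{\epsilon}{l}D)$ with $D\in|-lK_X|$ (Definition \ref{def:stack}). The good moduli spaces of these stacks are written $M^{GIT}_{X,l}$ and $M^K_{X,l,\epsilon}$.

\begin{theorem}\label{main}
Let $X$ be a K-polystable Fano variety of dimension $n$ and volume $V=(-K_X)^n$. There is a rational number $0<c_1<1$, depending only on $n$ and $V$, such that for every positive integer $l$, every $D\in|-lK_X|$ and every rational $0<\epsilon<c_1$, the following are equivalent:
\begin{enumerate}
\item $D$ is GIT-semistable (resp.\ polystable, stable) for $\Aut(X)$;
\item $(X,\frac{\epsilon}{l}D)$ is a K-semistable (resp.\ K-polystable, K-stable) log Fano pair.
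\end{enumerate}
Moreover, $(X,\frac{\epsilon}{l}D)\mapsto D$ defines an isomorphism $\phi_\epsilon\colon\mM^K_{X,l,\epsilon}\to\mM^{GIT}_{X,l}$, and hence an isomorphism $\phi'_\epsilon\colon M^K_{X,l,\epsilon}\to M^{GIT}_{X,l}$.
\end{theorem}

The main step goes as follows. If $(X,\frac{\epsilon}{l}D)$ is K-unstable, it has a destabilizing special test configuration $\mX$ which preserves the $\delta$-invariant. The central fiber $Y$ then satisfies $\delta(Y)\geq 1-(n+1)\epsilon$, so it lies in a bounded family. On suitable generators, the Futaki character of $Y$ takes values of size $O(\epsilon)$ with bounded denominators, and therefore it vanishes. Thus $\Fut(\mX)=0$. By the definition of K-polystability, $\mX$ comes from a one parameter subgroup of $\Aut(X)$, and this subgroup destabilizes $D$.

The proof in \cite{Zho21} combines the existence and properness of K-moduli spaces, boundedness, the openness of K-semistability and constructibility of $\delta$, the uniqueness of K-polystable degenerations, and the K-semistability of log Calabi--Yau pairs. It takes the constant $c_1$ from the wall crossing theorem \cite{Zho23}. Si, Zhang and Zhou \cite{SZZ23} treat several divisors by the same method. Abban and Hattori \cite[Theorem 8.9 and Corollary 8.10]{AH26} extend the result to linear systems, within the K-moduli and wall crossing theory that they develop for these.

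Beyond the standard characterizations of K-stability, our proof of the equivalence quotes two theorems: optimal destabilization \cite{LXZ22,BLZ22} and boundedness \cite{Jia20}. Both are deep, but both already underlie \cite{Zho21}, since the properness of K-moduli is deduced from the first \cite{BHLX21}. Remark \ref{rem:necessary} explains why an input of this strength is to be expected. The other tools listed above are not invoked, except that the assertion about stacks uses the K-moduli stack, in which it is formulated, and the uniqueness theorem of \cite{BX19}.

Several ideas are borrowed. Bounding the degenerations of $X$ through their $\delta$-invariants, and comparing two orbits in a Hilbert scheme, are both taken from \cite[Section 3]{Zho21}. Lemma \ref{lem:weight} is a direct form of the CM-line bundle computations in \cite{GMGS21,Zho21}. Interpolation in the coefficient is standard \cite{LS14,ADL19}. The finiteness argument in Lemma \ref{lem:futaki} is akin to those in the proof of \cite[Theorem 1.4]{BLZ22} and in \cite[Section 4]{BHLX21}.

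In \cite{Zho21} the constant $c_1$ depends on $X$ and $l$, and $(X,\frac1lB)$ is assumed to be log canonical for some $B\in|-lK_X|$. That hypothesis supplies a starting point for the continuity method, so we have no use for it. It is also absent from \cite[Theorem 8.9]{AH26}. In particular, for $\epsilon<c_1$ the stack $\mM^K_{X,l,\epsilon}$ is empty only when $\mM^{GIT}_{X,l}$ is, which answers in this range a question in the introduction of \cite{Zho21}.

\section{Preliminaries}\label{sec:2}

The ground field is $\bC$. A log Fano pair is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\bQ$-divisor, such that $-K_X-\Delta$ is ample. When $\Delta=0$ we speak of a Fano variety and omit $\Delta$ from the notation. Throughout, $n=\dim X$.

\subsection{K-stability}\label{subsec:ks}

We only need test configurations of the following kind, so we build the restriction into the definition.

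\begin{definition}
A test configuration of a log Fano pair $(X,\Delta)$ is a normal variety $\mX$ with a $\bC^*$-action, an equivariant flat projective morphism $\mX\to\bA^1$, and an equivariant identification $\mX\setminus\mX_0=X\times\bC^*$ over $\bC^*$, such that
\begin{enumerate}
\item the central fiber $\mX_0$ is integral;
\item $-K_\mX-\Delta_\mX$ is $\bQ$-Cartier and relatively ample, where $\Delta_\mX$ is the closure of $\Delta\times\bC^*$.
\end{enumerate}
It is special if $(\mX_0,\Delta_0)$ is log Fano, where $\Delta_0:=\Delta_\mX|_{\mX_0}$. Adding a trivial fiber at infinity gives $(\bar\mX,\Delta_{\bar\mX})\to\bP^1$, and the Futaki invariant is
\begin{equation}\label{eq:fut}
\Fut(\mX,\Delta_\mX)=-\frac{(-K_{\bar\mX/\bP^1}-\Delta_{\bar\mX})^{n+1}}{(n+1)(-K_X-\Delta)^n}.
\end{equation}
\end{definition}

A one parameter subgroup $\lambda$ of $\Aut(X,\Delta)$ gives the product test configuration $\mX_\lambda=X\times\bA^1$, with action $t\cdot(x,a)=(\lambda(t)x,ta)$. It is called trivial if $\lambda$ is trivial.

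On a K-semistable pair every Futaki invariant is nonnegative. A K-semistable pair is K-polystable (resp.\ K-stable) if and only if each special test configuration with zero Futaki invariant is a product (resp.\ trivial); see \cite{LX14} and \cite[Section 2.2]{BLZ22}. For K-polystability it is equivalent to ask that the central fiber of each such test configuration be isomorphic to $(X,\Delta)$ \cite{LWX21}.

For a Fano variety $X$ write $\Fut_X(\lambda):=\Fut(\mX_\lambda)$. The description of the Futaki invariant by weights on the central fiber \cite{Don02,BHJ17} has two familiar consequences. First,
\begin{equation}\label{eq:central}
\Fut(\mX)=\Fut_{\mX_0}(\xi)
\end{equation}
for a special test configuration $\mX$ of $X$, where $\xi$ is the induced $\bC^*$-action on $\mX_0$. Second, $\Fut_X$ is additive on the one parameter subgroups of any torus acting on $X$. In particular $\Fut_X(\lambda^{-1})=-\Fut_X(\lambda)$, so $\Fut_X=0$ when $X$ is K-semistable.

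\subsection{The $\delta$-invariant}

Let $(X,\Delta)$ be log Fano, and let $E$ be a prime divisor on a normal projective birational model $\phi\colon X'\to X$. Write $A_{X,\Delta}(E)$ for its log discrepancy, and set
$$S_{X,\Delta}(E)=\frac{1}{(-K_X-\Delta)^n}\int_0^\infty\vol(-\phi^*(K_X+\Delta)-tE)\,dt,\qquad \delta(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{S_{X,\Delta}(E)}.$$
Both $A$ and $S$ extend homogeneously to the valuations $b\cdot\ord_E$ with $b\geq0$. If $\Delta\sim_\bQ-\epsilon K_X$ with $0\le\epsilon<1$, rescaling the integral gives
\begin{equation}\label{eq:scale}
S_{X,\Delta}=(1-\epsilon)S_X.
\end{equation}
The pair is K-semistable exactly when $\delta(X,\Delta)\geq1$ \cite{Fuj19,Li17,FO18,BJ20}. For a special test configuration $\mX$ of a Fano variety $X$, the restriction $\nu$ of $\ord_{\mX_0}$ to $\bC(X)$ has the form $b\cdot\ord_E$, and
\begin{equation}\label{eq:beta}
\Fut(\mX)=A_X(\nu)-S_X(\nu);
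\end{equation}
see \cite[Theorem 5.1]{Fuj19} or \cite[Section 2.3]{BLZ22}. These are the two theorems mentioned in the introduction.

\begin{theorem}[{\cite[Theorem 1.2]{LXZ22}, \cite[Theorem 1.1]{BLZ22}}]\label{thm:optimal}
A log Fano pair $(X,\Delta)$ which is not K-semistable has a special test configuration with $\Fut(\mX,\Delta_\mX)<0$ and $\delta(\mX_0,\Delta_0)=\delta(X,\Delta)$.
\end{theorem}

\begin{theorem}[{\cite{Jia20}, see also \cite[Section 2.2]{LXZ22}}]\label{thm:bounded}
Given $n$ and $V$, there is a positive integer $r$ such that $-rK_Y$ is a very ample Cartier divisor for every $n$-dimensional Fano variety $Y$ with $(-K_Y)^n=V$ and $\delta(Y)\geq\frac12$.
\end{theorem}

\subsection{GIT-weights}\label{subsec:git}

Let $X$ be a Fano variety with $G=\Aut(X)$ reductive, and let $D=\dv(s)$ with $0\neq s\in H^0(X,-lK_X)$. We do not require $lK_X$ to be Cartier. The divisor $D$ is GIT-semistable if $0\notin\overline{Gs}$, polystable if $Gs$ is closed, and stable if in addition $s$ has finite stabilizer. For a one parameter subgroup $\lambda$ of $G$, write $\lambda(t)s=\sum_it^is_i$ and put
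$$\mu(\lambda,D):=-\min\{i\mid s_i\neq0\},\qquad D_\lambda:=\lim_{t\to0}\lambda(t)D\in|-lK_X|.$$
By the Hilbert--Mumford criterion \cite{MFK94,Kem78}, $D$ is semistable if and only if $\mu(\lambda,D)\geq0$ for all $\lambda$. A semistable $D$ is polystable if and only if $\mu(\lambda,D)=0$ implies $D_\lambda\in G\cdot D$. It is stable if and only if $\mu(\lambda,D)=0$ implies that $\lambda$ is trivial.

The weight extends to any test configuration $\mX$. The pullback of $s$ to $\bar\mX\setminus\mX_0=X\times(\bP^1\setminus0)$ is a rational section $\bar s$ of $-lK_{\bar\mX/\bP^1}$, and we set
$$\mu(\mX,D):=-\ord_{\mX_0}(\bar s).$$
On $\mX_\lambda=X\times\bA^1$ we have $\bar s=\lambda(t)s$, so $\mu(\mX_\lambda,D)=\mu(\lambda,D)$.

\begin{lemma}\label{lem:weight}
Let $0\leq\epsilon<1$ be rational, and suppose that $(X,\Delta)$ is log Fano, where $\Delta=\frac{\epsilon}{l}D$. Then $X$ and $(X,\Delta)$ have the same test configurations, and
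\begin{equation}\label{eq:weight}
\Fut(\mX,\Delta_\mX)=(1-\epsilon)\Fut(\mX)+\frac{\epsilon}{l}\,\mu(\mX,D).
\end{equation}
If $\mX$ is special for $(X,\Delta)$, then it is special for $X$, and $\Delta_0\sim_\bQ-\epsilon K_{\mX_0}$.
\end{lemma}

\begin{proof}
Let $\mX$ be a test configuration of either $X$ or $(X,\Delta)$. Put $L=-K_{\bar\mX/\bP^1}$ and $\mu=\mu(\mX,D)$. The closure of $D\times\bC^*$ in $\bar\mX$ is $\dv(\bar s)+\mu\mX_0\sim lL+\mu\mX_0$. Hence
$$L-\Delta_{\bar\mX}\sim_\bQ(1-\epsilon)L-\frac{\epsilon\mu}{l}\mX_0.$$
So $L$ is $\bQ$-Cartier and relatively ample if and only if $L-\Delta_{\bar\mX}$ is. Since $\mX_0$ is a fiber,
$$(L-\Delta_{\bar\mX})^{n+1}=(1-\epsilon)^{n+1}L^{n+1}-(n+1)(1-\epsilon)^n\frac{\epsilon\mu}{l}(-K_X)^n.$$
Dividing by $-(n+1)(1-\epsilon)^n(-K_X)^n$ gives \eqref{eq:weight}. If $(\mX_0,\Delta_0)$ is log Fano, restriction to $\mX_0$ shows that $-K_{\mX_0}$ is $\bQ$-Cartier and ample and that $\Delta_0\sim_\bQ-\epsilon K_{\mX_0}$. Then $\mX_0$ is klt because $\Delta_0\geq 0$.
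\end{proof}

When $X$ is K-semistable, \eqref{eq:weight} reduces for $\mX=\mX_\lambda$ to
\begin{equation}\label{eq:product}
\Fut(\mX_\lambda,\Delta_{\mX_\lambda})=\frac{\epsilon}{l}\,\mu(\lambda,D).
\end{equation}
Thus our linearization defines the same GIT-stability as the CM-line bundle used in \cite{Zho21}.

\section{Optimal degenerations for small coefficients}\label{sec:3}

We begin with the integrality argument.

\begin{lemma}\label{lem:futaki}
Given $n$ and $V$, there is a rational number $0<\eta\leq\frac12$ such that $\Fut_Y=0$ for every $n$-dimensional Fano variety $Y$ with $(-K_Y)^n=V$ and $\delta(Y)\geq1-\eta$.
\end{lemma}

\begin{proof}
Assume $\delta(Y)\geq\frac12$ and take $r$ from Theorem \ref{thm:bounded}. Then $|-rK_Y|$ embeds $Y$ in $\bP^N$ with degree $d=r^nV$, and $N<d+n$. Let $\xi$ be a one parameter subgroup of $\Aut(Y)$, and choose coordinates in which it is diagonal. It is then given by an element of the lattice
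$$\Lambda=\{w\in\bZ^{N+1}\mid t^w:=\diag(t^{w_0},\dots,t^{w_N})\text{ preserves $Y$ for all }t\in\bC^*\}.$$
A vector $w$ lies in $\Lambda$ exactly when all monomials of the Chow form of $Y$ have the same $w$-weight. The Chow form has degree $(n+1)d$ in $(n+1)(N+1)$ variables, so there are only finitely many possible sets of monomials, and only finitely many possible lattices $\Lambda$. Hence there is an integer $B=B(n,V)\geq1$ such that $\Lambda$ is generated by vectors with all $|w_i|\leq B$. Put
$$q=(n+1)rd,\qquad \eta=\frac{r}{4Bq}\leq\frac12,$$
and suppose $\delta(Y)\geq1-\eta$. By additivity it suffices to prove $\Fut_Y(w)=0$ for each such generator $w$.

The compactified product test configuration of $w$ is a locally trivial $Y$-bundle over $\bP^1$, so $r$ times its canonical divisor is Cartier. By \eqref{eq:fut},
$$\Fut_Y(w)\in\tfrac1q\bZ.$$
The associated valuation is $\nu(f)=\ord_{t=0}f(t^{-w}y)$, where $y$ is the generic point of $Y$. If $F$ is a form of degree $m$ which is nonzero on $Y$, the order of $F(t^{-w}y)$ at $t=0$ lies in $[-mB,mB]$. So $\nu(F/F')\leq2mB$ for any two such forms. Choosing $F'$ nonzero at the center of $\nu$, we see that for $m\gg0$ every nonzero section of $-mrK_Y$ vanishes along $\nu$ to order at most $2mB$. Therefore $S_Y(\nu)\leq2B/r$, and \eqref{eq:beta} gives
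$$\Fut_Y(w)=A_Y(\nu)-S_Y(\nu)\geq-\eta S_Y(\nu)\geq-\frac1{2q}.$$
It follows that $\Fut_Y(w)\geq0$. The same holds for $-w$, so $\Fut_Y(w)=0$.
\end{proof}

For the rest of the paper $X$ is a K-polystable Fano variety of dimension $n$ and volume $V$, the number $\eta$ is that of Lemma \ref{lem:futaki}, and
$$c_1:=\frac{\eta}{n+1}.$$

\begin{theorem}\label{key}
Let $D\in|-lK_X|$, let $0<\epsilon\leq c_1$ be rational, and put $\Delta=\frac{\epsilon}{l}D$. Then $(X,\Delta)$ is log Fano, and it is K-semistable if and only if $D$ is GIT-semistable.
\end{theorem}

\begin{proof}
We first recall a standard estimate. Let $E$ be a prime divisor on a model $\phi\colon X'\to X$, and put $a=\frac1l\ord_E(D)$. For $0<t<a$ the divisor $\frac{t}{al}\phi^*D-tE$ is effective, so $\vol(-\phi^*K_X-tE)\geq(1-\frac ta)^nV$. Integrating gives $a\leq(n+1)S_X(E)$. As $X$ is K-semistable,
$$A_{X,\Delta}(E)=A_X(E)-\epsilon a\geq\bigl(1-(n+1)\epsilon\bigr)S_X(E)\geq(1-\eta)S_X(E)>0.$$
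Thus $(X,\Delta)$ is log Fano, and $(1-\epsilon)\delta(X,\Delta)\geq1-\eta$ by \eqref{eq:scale}.

If $(X,\Delta)$ is K-semistable, then $D$ is GIT-semistable by \eqref{eq:product}. Suppose that $(X,\Delta)$ is not K-semistable. Let $\mX$ be given by Theorem \ref{thm:optimal}, with central fiber $(Y,\Delta_0)$. By Lemma \ref{lem:weight}, $\mX$ is special for $X$, so $Y$ is a Fano variety of volume $V$, and $\Delta_0\sim_\bQ-\epsilon K_Y$. From $A_Y\geq A_{Y,\Delta_0}$ and \eqref{eq:scale} we get
$$\delta(Y)\geq(1-\epsilon)\delta(Y,\Delta_0)=(1-\epsilon)\delta(X,\Delta)\geq1-\eta.$$
Now Lemma \ref{lem:futaki} and \eqref{eq:central} give $\Fut(\mX)=0$. Since $X$ is K-polystable, $\mX=\mX_\lambda$ for a one parameter subgroup $\lambda$ of $\Aut(X)$. By \eqref{eq:product},
$$\frac{\epsilon}{l}\,\mu(\lambda,D)=\Fut(\mX,\Delta_\mX)<0,$$
so $D$ is not GIT-semistable.
\end{proof}

\section{Proof of the main result}\label{sec:4}

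Fix a positive integer $l$ and a rational number $0<\epsilon<c_1$. We abbreviate $G=\Aut(X)$, $P=|-lK_X|$ and $c=\frac{\epsilon}{l}$.

Let $\mM$ be the stack of K-semistable log Fano pairs $(Y,c\tilde D)$ of dimension $n$ and volume $(1-\epsilon)^nV$, with $\tilde D$ an effective Weil divisor. It is an Artin stack of finite type \cite[Section 2.6]{XZ20}. Over a general base the divisor of a family is a K-flat relative Mumford divisor. Over a smooth curve this just means an effective Weil divisor containing no fiber. The stack in Theorem \ref{main} is defined as in \cite[Section 4]{Zho21}.

\begin{definition}\label{def:stack}
$\mM^K_{X,l,\epsilon}$ is the closure in $\mM$, with its reduced structure, of the set of K-semistable pairs $(X,cD)$ with $D\in P$.
\end{definition}

The following result is used only in Step 3 below.

\begin{theorem}[{\cite[Theorem 1.1]{BX19}}]\label{thm:unique}
Suppose that two $\bQ$-Gorenstein families of log Fano pairs over a smooth pointed curve $0\in C$ are isomorphic over $C\setminus0$ and have K-semistable fibers over $0$. Then these two fibers degenerate by special test configurations to a common K-semistable pair. In particular, if one of them is K-polystable, the other degenerates to it.
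\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the equivalence of (1) and (2).}
The semistable case is Theorem \ref{key}. For the other two cases we may therefore assume that $D$ is GIT-semistable. We claim that the special test configurations of $(X,cD)$ with zero Futaki invariant are exactly the $\mX_\lambda$ with $\mu(\lambda,D)=0$.

Such an $\mX_\lambda$ has zero Futaki invariant by \eqref{eq:product}, and its central fiber $(X,cD_\lambda)$ is log Fano by Theorem \ref{key}. Conversely, let $\mX$ be a special test configuration of $(X,cD)$ with zero Futaki invariant, and consider the affine function
$$f(u)=(1-u)\Fut(\mX)+\frac ul\,\mu(\mX,D).$$
Both $X$ and $(X,\frac{c_1}{l}D)$ are K-semistable, the latter by Theorem \ref{key}. So Lemma \ref{lem:weight} gives $f(0)\geq0$, $f(c_1)\geq0$ and $f(\epsilon)=0$. Hence $f\equiv0$, that is, $\Fut(\mX)=\mu(\mX,D)=0$. The K-polystability of $X$ gives $\mX=\mX_\lambda$, and the claim follows.

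By the claim, $(X,cD)$ is K-polystable if and only if $\mu(\lambda,D)=0$ implies $(X,cD_\lambda)\cong(X,cD)$, which means $D_\lambda\in G\cdot D$. It is K-stable if and only if $\mu(\lambda,D)=0$ implies that $\lambda$ is trivial. These are the criteria for GIT-polystability and GIT-stability in Section \ref{subsec:git}.

\smallskip
\emph{Step 2: a monomorphism of stacks.}
By Step 1, the universal divisor in $X\times P^{ss}$ gives a $G$-equivariant family of K-semistable pairs, and so a morphism of finite type
$$\Phi\colon[P^{ss}/G]\longrightarrow\mM.$$
We check that $\Phi$ is fully faithful. Let $p,p'\in P^{ss}(S)$ for a scheme $S$. An isomorphism between their families is an element $g\in G(S)$ such that $gp$ and $p'$ define the same divisor, and we must show that $gp=p'$. We may assume that $S$ is affine and that both points are given by elements of $H^0(X,-lK_X)\otimes\mO(S)$. These two sections cut out the same Cartier divisor on $X^{\rm sm}\times S$, so they differ by a unit of
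$$H^0(X^{\rm sm}\times S,\mO)=H^0(X^{\rm sm},\mO)\otimes\mO(S)=\mO(S).$$
Thus $gp=p'$. So $\Phi$ is a monomorphism, and in particular it is representable and separated.

\smallskip
\emph{Step 3: $\Phi$ is proper.}
We use the valuative criterion. Let $(\mY,c\mD)\to C$ be a family in $\mM$ over a smooth pointed curve $0\in C$, whose restriction to $C^\circ=C\setminus0$ factors through $\Phi$. Write $(Y,c\tilde D)$ for its fiber over $0$. We must show that the whole family factors through $\Phi$, and we may freely shrink $C$ and make finite base changes.

We can thus assume that the family over $C^\circ$ is induced by a morphism $p\colon C^\circ\to P^{ss}$. The quotient $P^{ss}/\!\!/G$ is projective. So by semistable reduction in GIT (see e.g.\ \cite[Theorem A.8]{AHLH23}), after translating $p$ by a morphism $C^\circ\to G$, we can assume that $p$ extends to $C$ with $D_0=p(0)$ polystable. The pair $(X,cD_0)$ is K-polystable by Step 1. By Theorem \ref{thm:unique}, there is a special test configuration of $(Y,c\tilde D)$ with central fiber $(X,cD_0)$.

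Embed this test configuration and $\mY$ fiberwise in $\bP^N$, using the same sufficiently divisible multiple of the anti-log-canonical divisor. On the copies of $X$ this polarization is a fixed multiple of $-K_X$. So the copies of $X$ lie in one $\PGL_{N+1}$-orbit $O_X$ of the Hilbert scheme, and likewise the copies of $Y$ lie in one orbit $O_Y$. The family $\mY$ shows that $O_Y\subset\overline{O_X}$, and the test configuration shows that $O_X\subset\overline{O_Y}$. An orbit is open in its closure, so $O_X=O_Y$. The morphism from $C$ to the Hilbert scheme therefore factors through $O_X\cong\PGL_{N+1}/G$. After an \'etale base change it lifts to $\PGL_{N+1}$, which gives $\mY\cong X\times C$.

Over $C^\circ$ this trivialization differs from the earlier one by a morphism $C^\circ\to G$. So in the new trivialization $\mD|_{C^\circ}$ is induced by a morphism $p'\colon C^\circ\to P^{ss}$, and $p'$ extends to a morphism $C\to P$. The divisor induced by this extension is $\mD$, since the two agree over $C^\circ$ and neither contains the central fiber. Finally $p'(0)\in P^{ss}$ by Step 1, because $(Y,c\tilde D)$ is K-semistable. Hence the family factors through $\Phi$.

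\smallskip
A proper monomorphism is a closed immersion. The stack $[P^{ss}/G]$ is reduced, and by Step 1 its image consists of all K-semistable pairs $(X,cD)$ with $D\in P$. So $\Phi$ is an isomorphism onto $\mM^K_{X,l,\epsilon}$. Its inverse is $\phi_\epsilon$, and the uniqueness of good moduli spaces \cite{Alp13} gives $\phi'_\epsilon$.
\end{proof}

\begin{remark}\label{rem:necessary}
Suppose that $X$ is K-stable. Then $G$ is finite and every $D$ is GIT-stable, so Theorem \ref{main} gives
$$A_X(E)-\tfrac{\epsilon}{l}\ord_E(D)\geq(1-\epsilon)S_X(E)$$
for all $l$, $D$ and $E$. The supremum of $\frac1l\ord_E(D)$ over $l$ and $D$ is at least $\frac{n+1}{n}S_X(E)$, by an inequality of Fujita (see \cite[Section 3]{BJ20}). Hence $\delta(X)\geq1+\frac{\epsilon}{n}$. So Theorem \ref{main} implies that K-stable Fano varieties are uniformly K-stable, which is itself one of the main applications of optimal destabilization in \cite{LXZ22}.
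\end{remark}

\begin{thebibliography}{ABHLX20}

\bibitem[AH26]{AH26} H. Abban and M. Hattori, \emph{K-moduli for linear systems on Fano varieties}, arXiv:2612.22329.

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[ABHLX20]{ABHLX20} J. Alper, H. Blum, D. Halpern-Leistner and C. Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020).

\bibitem[AHLH23]{AHLH23} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[ADL19]{ADL19} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, arXiv:1909.04576.

\bibitem[BHLX21]{BHLX21} H. Blum, D. Halpern-Leistner, Y. Liu and C. Xu, \emph{On properness of K-moduli spaces and optimal degenerations of Fano varieties}, Selecta Math. \textbf{27} (2021).

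\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLZ22]{BLZ22} H. Blum, Y. Liu and C. Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022).

\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[Don02]{Don02} S. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002).

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

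\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[GMGS21]{GMGS21} P. Gallardo, J. Martinez-Garcia and C. Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem[Jia20]{Jia20} C. Jiang, \emph{Boundedness of $\bQ$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[LS14]{LS14} C. Li and S. Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021).

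\bibitem[LX14]{LX14} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. \textbf{180} (2014).

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[MFK94]{MFK94} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[SZZ23]{SZZ23} F. Si, Z. Zhang and C. Zhou, \emph{Two results regarding the variation of K-moduli}, arXiv:2303.10963.

\bibitem[XZ20]{XZ20} C. Xu and Z. Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. \textbf{192} (2020).

\bibitem[Zho21]{Zho21} C. Zhou, \emph{Log K-stability of GIT-stable divisors on Fano varieties}, arXiv preprint, 2021.

\bibitem[Zho23]{Zho23} C. Zhou, \emph{On wall-crossing for K-stability}, Adv. Math. \textbf{413} (2023).

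\end{thebibliography}
\end{document}
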